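\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amstext,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\qed{\ \vrule width.1cm height.3cm depth0cm}
\newenvironment{proof}{\noindent{\bf Proof}~}{\hfill$\qed$\medskip}
\newenvironment{numitem}{\refstepcounter{equation}\begin{enumerate}%
\item[(\theequation)]}{\end{enumerate}}

\def\cD{{\cal D}}
\def\cN{{\cal N}}
\def\cR{{\cal R}}
\def\cS{{\cal S}}
\def\cX{{\cal X}}
\def\cY{{\cal Y}}
\def\cZ{{\cal Z}}
\def\Pac{{\rm Pac}}
\def\Inv{{\rm Inv}}
\def\Spec{{\rm Sp}}
\def\eps{\varepsilon}

\begin{document}

\title{Intervals of higher Bruhat orders, pairs of membranes,\\
and extension of separated set-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} \small
We show that for each $d\ge3$, the triple suspension of any finite simplicial
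complex is homotopy equivalent to an open interval of a higher Bruhat order
$B(n,d)$. Thus Reiner's conjecture on these intervals, which is true for
$d\le2$, fails for every other $d$, and the M\"obius function takes all integer
values. For each $d\ge3$, the same construction shows that it is NP-complete to
compare two elements of $B(n,d)$, that it is NP-complete to decide whether a
$d$-separated collection extends to one of maximum size, and that the order
dimension of $B(n,d)$ is at least exponential in $n$.
\smallskip

{\em Keywords}\,: higher Bruhat order, cubillage, membrane, separated sets,
M\"obius function, order dimension

\smallskip {\em MSC Subject Classification}\, 06A07, 05E45, 05B45, 52C22
\end{quote}

\section{Introduction} \label{sec:intr}

Our subject is the structure of intervals in higher Bruhat orders. Throughout,
$[a,b]=\{a,\ldots,b\}$ and $[n]=[1,n]$. We write $A-B$ for the set difference,
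and $A+e$, $A-e$ for adding and deleting one element. Signs are identified with
$\pm1$.
\smallskip

\noindent\textbf{Definition.} ~The \emph{packet} of a set
$P=\{p_1<\cdots<p_t\}$ is the sequence $\Pac(P)=(P-p_t,\ldots,P-p_1)$. A
collection $\cX\subseteq\binom{[n]}{d+1}$ is \emph{consistent} if it meets the
packet of every $(d+2)$-set in an initial or a final segment. The \emph{higher
Bruhat order} $B(n,d)$ is the set of consistent collections, in which
$\cX\le\cY$ means that $\cY$ can be obtained from $\cX$ by adding sets one at a
time while preserving consistency.
\smallskip

These posets are due to Manin and Schechtman~\cite{MS}; the above description
is Ziegler's~\cite{zieg}. Their elements are the inversion sets of the fine
zonotopal tilings, or \emph{cubillages}, on the cyclic zonotope $Z(n,d)$, and
also of the \emph{membranes} in $Z(n,d+1)$; see~\cite{VK,zieg,DKK}.

Cubillages can also be described by their vertices. Sets $A,B\subseteq[n]$ are
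$d$-\emph{separated} if no increasing sequence of $d+2$ elements alternates
between $A-B$ and $B-A$. Galashin and Postnikov~\cite{GP} proved that the
pairwise $d$-separated collections of maximum size are exactly the vertex sets
(\emph{spectra}) of the cubillages on $Z(n,d+1)$. Following Danilov, Karzanov
and Koshevoy~\cite{DKK}, we call their subcollections
$(n,d+1)$-\emph{extendable}.

In low dimensions these objects behave very well:

\begin{numitem} \label{eq:low1}
for $d\le2$, each open interval of $B(n,d)$ is contractible or homotopy
equivalent to a sphere (Bj\"orner~\cite{bj84} for $d=1$, McConville~\cite{McC}
for $d=2$);
\end{numitem}
\begin{numitem} \label{eq:low2}
for $d\le2$, the order of $B(n,d)$ is plain inclusion (Felsner and
Weil~\cite{FW} for $d=2$), and every $d$-separated collection is
$(n,d+1)$-extendable (Leclerc and Zelevinsky~\cite{LZ}, Galashin~\cite{gal}).
\end{numitem}

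Reiner~\cite[Conjecture~6.9]{rei} conjectured that~\eqref{eq:low1} holds for
all $d$. More precisely, the \emph{facial} intervals, formed by the refinements
of one zonotopal subdivision, are known to be spherical, and the conjecture
says that all other intervals are contractible. Rambau~\cite{ram} proved
sphericity for the whole poset, and Poliakova~\cite{pol1} recently proved the
conjecture for $n-d=3$. Our main result shows that the opposite extreme occurs
as soon as $d\ge3$. Let $\Sigma$ denote suspension.

\begin{theorem} \label{tm:top}
Let $d\ge3$ and let $\Lambda$ be a nonempty finite simplicial complex. Then for
some $n$, the poset $B(n,d)$ has an open interval homotopy equivalent to
$\Sigma^3\Lambda$.
\end{theorem}

So Reiner's conjecture holds for all $n$ if and only if $d\le2$. Already for
$d=3$, the homology of intervals can have arbitrary torsion. The M\"obius
function of the interval in the theorem is minus the reduced Euler
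characteristic of $\Lambda$, and hence can be any integer.

Both parts of~\eqref{eq:low2} were known to fail for $d=3$. Ziegler~\cite{zieg}
found nested but incomparable elements in $B(8,3)$. Non-extendable collections
were found in~\cite{GP}, and the two phenomena were linked in~\cite{DKK}. One
could still hope for a good criterion of comparability or of extendability. The
next theorem rules out an efficient one, unless P${}={}$NP.

\begin{theorem} \label{tm:NP}
For each fixed $d\ge3$, the following problems are NP-complete (sets being
given by characteristic vectors):
\begin{itemize}
\item[\rm(i)] given $\cX,\cY\in B(n,d)$ with $\cX\subseteq\cY$, decide whether
$\cX\le\cY$;
\item[\rm(ii)] given a $d$-separated collection in $2^{[n]}$, decide whether it
is $(n,d+1)$-extendable.
\end{itemize}
\end{theorem}

By~\eqref{eq:low2}, the bound $d\ge3$ is again sharp. The closest earlier
result is due to Marc~\cite{marc}, who proved NP-completeness of the flip
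distance in $B(n,d)$ for $d\ge2$. That problem allows flips in both directions,
and is hard even for $d=2$, where comparability is easy.

Finally, Poliakova~\cite{pol2} generalized Ziegler's example to show that the
order dimension of $B(n,d)$ is $\Omega(n^{2d+1})$ for fixed $d\ge3$, and asked
whether it has a polynomial upper bound. It does not.

\begin{theorem} \label{tm:dim}
There is an absolute constant $\delta>0$ such that
$\dim B(n,d)\ge2^{\delta(n-d)}$ whenever $d\ge3$ and $n-d$ is large enough.
\end{theorem}

All three theorems come from one construction, whose smallest interesting case
is a variant of Ziegler's example. Section~\ref{sec:orient} describes the
chains between two membranes by local sign conditions. Section~\ref{sec:scheme}
shows how to build pairs of membranes whose sign conditions follow a scheme
drawn on a grid. In Section~\ref{sec:graph} we draw a scheme that encodes the
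independent transversals of a graph. Theorem~\ref{tm:top} is proved in
Section~\ref{sec:top}. Section~\ref{sec:appl} contains the proofs of the other
two theorems and two open questions.

\section{Membranes and orientations} \label{sec:orient}

We use the following standard facts from~\cite{MS,VK,zieg}; see also the
survey~\cite{DKK2}. The second one is needed only for Theorem~\ref{tm:NP}(ii).

\begin{numitem} \label{eq:bounded}
The empty collection is the least, and $\binom{[n]}{d+1}$ is the greatest
element of $B(n,d)$.
\end{numitem}
\begin{numitem} \label{eq:membr}
The map $M\mapsto\Inv(M)$ is a bijection from the membranes in $Z(n,d+1)$ to
$B(n,d)$. One has $\Inv(M)\le\Inv(M')$ if and only if
$\Inv(M)\subseteq\Inv(M')$ and some cubillage on $Z(n,d+1)$ contains both $M$
and $M'$.
\end{numitem}

A sequence is called \emph{monotone} if it is nondecreasing or nonincreasing.
\smallskip

\noindent\textbf{Definitions.} ~A \emph{profile} is a map
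$\chi:\binom{[n]}{d+1}\to\{-1,0,1\}$ that is monotone on the packet of each
$(d+2)$-set. It gives consistent collections $\cX:=\{F\colon\chi(F)<0\}$ and
$\cY:=\{F\colon\chi(F)\le0\}$. We put $\cD:=\cY-\cX$.

A $(d+2)$-set $P$ is \emph{free} if $\chi$ vanishes on $\Pac(P)$, \emph{void}
if $\chi$ is a nonzero constant there, and \emph{forced} otherwise. An
\emph{orientation} is a sign function $\rho$ on the non-void $(d+2)$-sets such
that:
\begin{itemize}
\item for a forced $P$, one has $\rho(P)=+$ if $\chi$ is nondecreasing on
$\Pac(P)$, and $\rho(P)=-$ otherwise;
\item $\rho$ is monotone on the packet of each $(d+3)$-set, void members being
skipped.
\end{itemize}

An orientation defines a digraph $G_\rho$ on $\cD$. Any two members of $\cD$
lying in a common packet $\Pac(P)$ are joined by an arc, which follows the
order of the packet if $\rho(P)=+$, and the opposite order if $\rho(P)=-$. An
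\emph{ideal} of $\rho$ is a collection $\cZ$ with
$\cX\subseteq\cZ\subseteq\cY$ such that no arc enters $\cZ-\cX$ from outside.
Equivalently, $\cZ$ meets the packet of each non-void $P$ in an initial segment
if $\rho(P)=+$, and in a final one if $\rho(P)=-$. The ideals of $\rho$ are
consistent, and their unions are again ideals.

The next lemma is a relative form of the classical description of maximal
chains~\cite{MS,zieg}; compare also the acyclicity argument in~\cite{FW2}.

\begin{lemma} \label{lm:chains}
{\rm(i)} For each orientation $\rho$, the digraph $G_\rho$ is acyclic. Hence
any two nested ideals of $\rho$ are joined by a saturated chain of $B(n,d)$
consisting of ideals of $\rho$.

{\rm(ii)} Each saturated chain from $\cX$ to $\cY$ consists of ideals of some
orientation.
\end{lemma}

\begin{proof}
(i) Suppose there is a directed cycle. Let $e$ be the largest element that lies
in some, but not all, of its vertices. For a vertex $F$ of the cycle, put
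$\ell(F):=0$ if $e\in F$, and $\ell(F):=-\rho(F+e)$ otherwise. Take an arc
$F\to F'$ of the cycle and let $P:=F\cup F'$. Note that $F$ and $F'$ agree
above $e$.

If $F=P-e$, then $F$ precedes $F'$ in $\Pac(P)$. So $\rho(P)=+$ and
$\ell(F)<\ell(F')$. If $F'=P-e$, then $\rho(P)=-$ and again $\ell(F)<\ell(F')$.
If $e\in F\cap F'$, the values are equal. Finally, let $e\notin P$. In
$\Pac(P+e)$, the set $P$ precedes $F+e$ and $F'+e$, and these two come in the
same order as $F,F'$ in $\Pac(P)$. For either sign of $P$, monotonicity gives
$\rho(F+e)\ge\rho(F'+e)$. Thus $\ell$ never decreases along the cycle and
increases at least once, which is impossible.

(ii) By~\eqref{eq:bounded}, the chain extends to a maximal chain of $B(n,d)$.
Along it, the members of each $\Pac(P)$ are added either in the order of the
packet or in the opposite order. Put $\rho(P):=+$ or $-$, respectively. This is
the required sign when $P$ is forced. Let $P_1,P_2,P_3$ occur in this order in
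the packet of a $(d+3)$-set, and let $F_{st}:=P_s\cap P_t$. The signs $+,-,+$
would mean that $F_{12}$ is added before $F_{13}$, $F_{13}$ before $F_{23}$,
and $F_{23}$ before $F_{12}$. The signs $-,+,-$ are impossible for the same
reason. So $\rho$, restricted to the non-void sets, is an orientation, and the
members of the given chain are its ideals.
\end{proof}

In particular, $\cX\le\cY$ if and only if an orientation exists.

Call a non-void set \emph{frozen} if all orientations give it the same sign.
Call a $(d+3)$-set \emph{critical} if all members of its packet are free and
none is frozen. A \emph{condition} is a requirement of the form $\rho(P)=+$ or
$\rho(P)=-$. The following Helly-type property rests on the well-known majority
argument (cf.~\cite{BP}).

\begin{lemma} \label{lm:helly}
Let $\rho_0$ be an orientation. Let $\Phi$ be a family of conditions that
includes $\rho(P)=\rho_0(P)$ for all members $P$ of the packets of critical
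sets. If every subfamily of at most two conditions is satisfied by an
orientation, then so is $\Phi$.
\end{lemma}

\begin{proof}
Suppose that the packet of a $(d+3)$-set $S$ has a non-void member $P$, but no
frozen member. Then $P$ is free. Every other member of $\Pac(S)$ shares a
$(d+1)$-subset with $P$, so it is non-void, and hence free. Thus $S$ is
critical.

Now consider sign sequences with one entry fixed, say to $+$. Such a sequence
is monotone if and only if it is nondecreasing up to this entry, is
nonincreasing after it, and does not have $-$ at both ends. Each of these
requirements splits into constraints on two entries. Any constraint on two
signs is preserved by taking the entrywise majority of three sequences.

Let $\cR^*$ consist of the sign functions on non-void sets that take the frozen
values on the frozen sets and are monotone on the packets of all non-critical
$(d+3)$-sets. By the above, $\cR^*$ is closed under majority, and it contains
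all orientations. Every subfamily of $\Phi$ is satisfied in $\cR^*$, by
induction on its size: drop each of three conditions in turn and take the
majority of the three resulting functions. A member of $\cR^*$ satisfying
$\Phi$ agrees with $\rho_0$ on the packets of critical sets, so it is an
orientation.
\end{proof}

\section{Schemes and their profiles} \label{sec:scheme}

\subsection{Schemes.}
Take a finite rectangular grid with rows indexed by $i$ and columns by $k$. A
\emph{line} is a row or a column. Positions in a row are named by column
indices, and vice versa.

Consider a finite sequence of \emph{steps}, indexed by $j$. Step $j$ specifies
a nonempty rectangle $R_j$ in the grid and declares some of the lines meeting
$R_j$ to be \emph{used}. Each used line gets a \emph{label} $+$, $0$ or $-$,
and its intersection with $R_j$ is called its \emph{trace}. A line is
\emph{alive} from the first to the last step that uses it. The \emph{window} of
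a line alive at step $j$ is the interval $[l,r]$, where $l$ is the least
element of its traces at steps $\ge j$, and $r$ is the greatest element of its
traces at steps $\le j$. Both $l$ and $r$ are nondecreasing in $j$, and the
window of a used line contains its trace.
\smallskip

\noindent\textbf{Definitions.} ~The sequence is a \emph{scheme} if at each step
$j$:
\begin{numitem} \label{eq:scheme}
\begin{itemize}
\item[(i)] the windows of all alive lines are nonempty;
\item[(ii)] the window and the trace of a line labeled $+$ (resp.\ $-$) have
the same least (resp.\ greatest) element;
\item[(iii)] the window of an alive but unused line does not meet $R_j$.
\end{itemize}
\end{numitem}
A triple $\nu=(i,j,k)$ is a \emph{cell}. It is a \emph{node} if row $i$ and
column $k$ are both used at step $j$. A \emph{solution} assigns three signs
$x,y,z$ to each node so that:
\begin{numitem} \label{eq:sol}
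\begin{itemize}
\item[(i)] $y\in\{x,z\}$;
\item[(ii)] $x$ equals the label of the row, and $z$ the label of the column,
whenever the respective label is nonzero;
\item[(iii)] $x$ is nondecreasing in $k$, $y$ in $j$, and $z$ in $i$, when the
other two coordinates of the node are fixed.
\end{itemize}
\end{numitem}

Informally, $y$ is a bit stored at a point of the grid from one step to a later
one, while $x$ and $z$ carry bits along rows and columns within a step. Fix a
scheme and $d\ge3$. We construct a profile whose orientations imitate the
solutions.

\subsection{Broken sets.}
The ground set $[n]$ begins with three consecutive \emph{blocks}, each split
into pairs of consecutive elements. The first block has a pair $I_i$ for each
row, the second a pair $J_j$ for each step, and the third a pair $K_k$ for each
column. In each block the pairs come in the order of their indices. The blocks
are followed by a set $H$ of $d-3$ further elements.

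A set $P=\{p_1<\cdots<p_t\}$ has a \emph{break} at position $r$ if $p_r$ and
$p_{r+1}$ lie in the same block but in different pairs. If $P$ has a break, we
call it \emph{broken} and put $\eps(P):=(-1)^r$, where $r$ is the position of
its last break. Two unbroken sets $F,F'$ form a \emph{shift at position} $r$ if
the $r$-th element of $F$ is its only element in some block, and $F'$ is
obtained by replacing it with an element of a later pair of that block.

\begin{lemma} \label{lm:break}
Let $\varphi$ be a partial function from $\binom{[n]}{t}$ to $\{-1,0,1\}$.
Suppose that, wherever it is defined, $\varphi=\eps$ on broken sets, and
$(-1)^r\varphi(F)\ge(-1)^r\varphi(F')$ for each shift $F,F'$ at position $r$.
Then $\eps(P)\varphi$ is nonincreasing on the packet of every broken
$(t+1)$-set $P$.
\end{lemma}

\begin{proof}
Let the last break of $P$ be at position $r$. The last break of $P-p_s$ is at
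position $r$ if $s>r+1$, and at position $r-1$ if $s<r$. So the values of
$\eps(P)\varphi$ on $\Pac(P)$ are as follows: a run of $1$'s, then the values
at $F:=P-p_{r+1}$ and $F':=P-p_r$, then a run of $-1$'s. It remains to compare
the two middle values.

If $p_{r+2}$ exists and lies in the block of $p_r$, then the last break of $F$
is at $r$, and the first value is $1$. If $p_{r-1}$ exists and lies in that
block, then the last break of $F'$ is at $r-1$, and the second value is $-1$.
Otherwise, the breaks of both $F$ and $F'$ are exactly the other breaks of $P$.
If there are any, the two values are equal. If there are none, then $F,F'$ is a
shift at position $r$.
\end{proof}

\subsection{The profile.}
For an interval $W=[l,r]$, let $\sigma_W(t)$ be $-1,0,1$ for $t<l$, $t\in W$,
$t>r$, respectively. At step $j$, associate with each line $L$ a function
$\sigma_L^j$. It is $\sigma_W$ if $L$ is alive with window $W$, the constant
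$1$ if $L$ has not yet been used, and the constant $-1$ if $L$ is no longer
alive. Writing $R_j=[i_1,i_2]\times[k_1,k_2]$, define at the cell $(i,j,k)$
$$
\alpha:=\sigma^j_{{\rm row}\,i}(k),\qquad
\gamma:=-\sigma^j_{{\rm column}\,k}(i),\qquad
\beta:=\begin{cases}\sigma_{[k_1,k_2]}(k)&\text{if } i\in[i_1,i_2],\\
-\sigma_{[i_1,i_2]}(i)&\text{otherwise.}\end{cases}
$$
Then
\begin{numitem} \label{eq:mono}
$\alpha,\beta$ are nondecreasing in $k$; $\beta,\gamma$ are nonincreasing in
$i$; $\alpha$ is nonincreasing and $\gamma$ is nondecreasing in $j$.
\end{numitem}
Also, by~\eqref{eq:scheme}(iii), the cells with $\alpha=\beta=\gamma=0$ are
exactly the nodes.

\begin{lemma} \label{lm:abc}
There are numbers $a(i,j),b(i,k),c(j,k)\in\{-1,0,1\}$ such that the triples
$(a,\alpha,\beta)$, $(\alpha,b,\gamma)$, $(\beta,\gamma,c)$ are monotone at
every cell, $-a$ is the label of each used row, and $c$ is the label of each
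used column.
\end{lemma}

\begin{proof}
Fix $j$. Along a used row we have $\alpha\in\{0,\beta\}$, as the window
contains the trace. By~\eqref{eq:scheme}(ii), we also have $\alpha\le\beta$ if
the label is $+$, and $\alpha\ge\beta$ if it is $-$. So the prescribed $a$
works. On an unused row meeting $R_j$, the function $\alpha$ is a nonzero
constant within $R_j$; take this constant as $a$. If it is $-1$, then
$\alpha\le\beta$ along the row, and if it is $1$, then $\alpha\ge\beta$. On a
row missing $R_j$, the function $\beta$ is a nonzero constant; take
$a:=-\beta$.

Columns meeting $R_j$ are treated in the same way as rows meeting $R_j$. For
$k<k_1$, take $c:=\gamma(i_1,j,k)$. Then $\beta=1\ge\gamma\ge c$ for $i<i_1$,
and $\beta=-1\le\gamma\le c$ for $i\ge i_1$. Similarly, for $k>k_2$, take
$c:=\gamma(i_2,j,k)$.

Finally, fix $i,k$. As $j$ grows, $\alpha$ does not increase and $\gamma$ does
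not decrease. So the intervals with ends $\alpha,\gamma$, taken for all $j$,
meet pairwise. Take their common point as $b$.
\end{proof}

Now define $\chi$ on the $(d+1)$-sets. For a broken $F$, put
$\chi(F):=-\eps(F)$. An unbroken $F$ has at least four elements outside $H$.
Count how many of its \emph{first four} elements lie in each of the three
blocks, and put
$$
\begin{array}{c|cccccc}
\text{counts}&(2,2,0)&(2,1,1)&(2,0,2)&(1,2,1)&(1,1,2)&(0,2,2)\\ \hline
\chi(F)&a&\alpha&b&\beta&\gamma&c
\end{array}
$$
where the arguments are the indices of the pairs containing these four
elements. (Ignoring the last elements of a set is a known way to raise $d$,
cf.~\cite{ram2,FW2}. We apply it to unbroken sets only.)

The unbroken $(d+3)$-sets are the sets $S_\nu:=I_i\cup J_j\cup K_k\cup H$, one
for each cell $\nu=(i,j,k)$. We call $S_\nu-e$ an $h$-\emph{set},
$x$-\emph{set}, $y$-\emph{set} or $z$-\emph{set} of $\nu$ if $e$ lies in $H$,
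$K_k$, $J_j$ or $I_i$, respectively. These types come in $\Pac(S_\nu)$ in the
order just listed, and every unbroken $(d+2)$-set is of one of them. From the
table we see that
\begin{numitem} \label{eq:triples}
up to repeating terms, the values of $\chi$ on $\Pac(P)$ are $(a,\alpha,\beta)$
for an $h$- or $x$-set $P$, $(\alpha,b,\gamma)$ for a $y$-set, and
$(\beta,\gamma,c)$ for a $z$-set; in the last case the term $c$ comes from the
last member alone.
\end{numitem}

A \emph{reading} of an orientation $\rho$ is obtained by choosing one $x$-set,
one $y$-set and one $z$-set at each node and recording their signs.

\begin{prop} \label{pr:scheme}
The map $\chi$ is a profile. Every reading of an orientation is a solution of
the scheme, and every solution is a reading of some orientation.
\end{prop}

\begin{proof}
By~\eqref{eq:triples} and Lemma~\ref{lm:abc}, $\chi$ is monotone on the packets
of unbroken sets. For broken sets, we apply Lemma~\ref{lm:break} to
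$\varphi=-\chi$. A shift of $(d+1)$-sets at position $1$ increases $i$ in
$\beta$ or $\gamma$. At position $2$ it increases $j$ in $\gamma$, at position
$3$ it increases $j$ in $\alpha$, and at position $4$ it increases $k$ in
$\alpha$ or $\beta$. At position $5$ it does not change $\chi$. So the
hypothesis of the lemma is just~\eqref{eq:mono}, and $\chi$ is a profile. Since
the packet of a broken $(d+2)$-set has a broken member, we also obtain that
\begin{numitem} \label{eq:broken}
a broken $(d+2)$-set $P$ is never free, and if it is forced, its sign is
$\eps(P)$.
\end{numitem}

The shifts of $(d+2)$-sets are the pairs of $x$-sets of cells differing only in
$k$, of $y$-sets of cells differing only in $j$, and of $z$-sets of cells
differing only in $i$. Their positions are $5,3,1$, respectively. We claim that
\begin{numitem} \label{eq:wire}
if $P,P'$ is a shift of free sets, then $\rho(P)\le\rho(P')$ for every
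orientation $\rho$.
\end{numitem}
Indeed, $P,P'$ are consecutive in $\Pac(P\cup P')$. The other members of this
packet are broken. They are non-void, since each shares a $(d+1)$-subset with
$P$. As the position of the shift is odd, \eqref{eq:broken} gives the sign $-$
to those before $P$, and $+$ to those after $P'$. There is at least one such
member, so the signs $+,-$ at $P,P'$ would violate monotonicity.

At a node, the triples in~\eqref{eq:triples} are $(a,0,0)$, $(0,0,0)$,
$(0,0,c)$. So the $y$-sets are free. The $x$-sets are free if the row has label
$0$, and are forced to have the sign of the label otherwise; likewise for the
$z$-sets and the column. Together with~\eqref{eq:wire} and monotonicity on
$\Pac(S_\nu)$, this shows that readings are solutions.

Conversely, take a solution. We extend $x,y,z$ to all cells at which the
corresponding sets are non-void, using the forced signs where they are forced.
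Fix $i,j$ and let $k$ grow. If $a\ne0$, then no $x$-set is free and all forced
signs equal $-a$. If $a=0$, then the $x$-sets are free where $\beta=0$ and have
the forced sign $\beta$ elsewhere. In both cases forced minuses precede free
cells, and both precede forced pluses. Hence the values given at the nodes
extend to a function $x$ nondecreasing in $k$. The same argument applies to
$z$. It also applies to $y$, because the $y$-sets are forced exactly where
$\gamma-\alpha\ne0$, with the sign of this nondecreasing function of $j$.

Give the $h$- and $x$-sets of each cell the sign $x$, the $y$-sets the sign
$y$, and the $z$-sets the sign $z$, whenever they are non-void. Give the forced
broken sets their signs~\eqref{eq:broken}. By Lemma~\ref{lm:break}, the
resulting $\rho$ is monotone on the packets of broken $(d+3)$-sets. A failure
on $\Pac(S_\nu)$ would mean that $x,y,z$ are all defined and $x=z\ne y$. Say
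$x=z=+$ and $y=-$; the other case is symmetric. Then
$\alpha\le\beta\le\gamma$ and $\alpha\ge b\ge\gamma$, so these four numbers are
equal. They vanish, as the $y$-sets are non-void. Thus $\nu$ is a node,
contrary to~\eqref{eq:sol}(i).
\end{proof}

\noindent\textbf{Remark 1.} Take a $1\times1$ grid and two steps, with both
lines labeled $+$ at the first step and $-$ at the second. There is no
solution. For $d=3$, we get nested but incomparable $\cX,\cY\in B(8,3)$ with
$1234,5678\in\cX$ and $1256,3478\notin\cY$. These four sets are placed in the
same way in Ziegler's example~\cite[Theorem~4.5]{zieg}.

\section{Encoding a graph} \label{sec:graph}

Let $N$ be a positive multiple of $3$. Split $[N]$ into consecutive
\emph{triples} $\{1,2,3\}$, $\{4,5,6\},\ldots$, each having a \emph{first}, a
\emph{middle} and a \emph{last} element. Let $\Gamma$ be a graph on $[N]$ in
which every triple is a triangle. A \emph{transversal} of $\Gamma$ is an
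independent set meeting all triples. Every transversal has $N/3$ elements.

\subsection{The scheme of a graph.}
Number the edges of $\Gamma$ by $e=1,\ldots,m$. The grid has rows
$0,\ldots,N+m$ and columns $1,\ldots,3N+2m$. For a vertex $u$, put
$s_u:=u+\lceil u/3\rceil$ and $p_u:=2N+u$. Then $s_u+1\le2N$, and
$s_{u+1}=s_u+1$ exactly when $u$ is not last in its triple.

First, for $u=1,\ldots,N$ in turn, perform steps V1--V4 of the table below,
with $s:=s_u$. Step V1 is performed only if $u$ is first in its triple, and V4
only if $u$ is last. Then, for $e=1,\ldots,m$ in turn, perform steps E1--E5,
where $v<u$ are the ends of the edge, $w:=N+e$ and $t:=3N+2e-1$. Labels are
shown as superscripts. The last column will be explained in the proof of
Lemma~\ref{lm:sol}.
$$
\begin{array}{c|l|l|l|l}
&\text{rectangle}&\text{used rows}&\text{used columns}&\text{values}\\ \hline
{\rm V1}&\{0\}\times\{s\}&0^+&s^+&\\
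{\rm V2}&[0,u]\times[s,s+1]&0^0,\ u^+&s^0,\ (s+1)^+&x=\eta_u,\ z=\xi_u\\
{\rm V3}&\{u\}\times[s,p_u]&u^0&s^-,\ (s+1)^0,\ p_u^+&x=\xi_u,\ z=+\\
{\rm V4}&[0,u]\times\{s+1\}&0^-&(s+1)^-&\\ \hline
{\rm E1}&\{v\}\times[p_v,t]&v^0&p_v^-,\ t^+&x=\xi_v\\
{\rm E2}&[v,w]\times\{t\}&v^-,\ w^+&t^0&z=\xi_v\\
{\rm E3}&\{u\}\times[p_u,t+1]&u^0&p_u^-,\ t^0,\ (t+1)^+&x=\xi_u,\ z=-\\
{\rm E4}&[u,w]\times[t,t+1]&u^-,\ w^0&t^-,\ (t+1)^0&x=\xi_v,\ z=\xi_u\\
{\rm E5}&\{w\}\times\{t+1\}&w^-&(t+1)^-&
\end{array}
$$

Let us check that this is a scheme. Requirement~\eqref{eq:scheme}(ii) says that
after a line is labeled $+$, none of its traces begins at a smaller index, and
that before it is labeled $-$, none of its traces ends at a larger index. This
is read off the table; for column $t$ one uses $v<u$. For~(i) and~(iii), here
is the list of all lines that are alive but unused at some step.
\begin{itemize}
\item Row $0$ at V3, with window $\{s+1\}$, and row $w$ at E3, with window
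$\{t\}$. These rows miss the rectangle.
\item A column $p_{u'}$, with window $\{u'\}$. Whenever the rectangle contains
$(u',p_{u'})$, this column is used.
\item A row $u'\in[N]$, with window $[p_{u'},r]$, where $r\ge p_{u'}$. While
unused, it can meet the rectangle only at V2, V4, E2 and E4. In the first two
cases the rectangle lies in columns less than $p_{u'}$. In the last two cases
$r<t$.
\end{itemize}

Let $\nu_u$ be the node at $(0,s_u)$ in step V2 for $u$. Given a solution,
denote its values at $\nu_u$ by $x_u,y_u,z_u$, and denote the value of $z$ at
$(u,s_u)$ in the same step by $z'_u$.

\begin{lemma} \label{lm:sol}
{\rm(i)} In each solution, $z_u=z'_u$ for all $u$, and $T:=\{u\colon z_u=+\}$
is a transversal. Every transversal arises in this way.

{\rm(ii)} For a middle vertex $u$, the triple $(x_u,y_u,z_u)$ is $(-,-,-)$,
$(-,+,+)$ or $(+,+,-)$ when $T$ contains $u-1$, $u$ or $u+1$, respectively.

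{\rm(iii)} Consider a node with both labels $0$ that is not $\nu_u$ for a
middle $u$. Then one of $x,y$ at this node is the same in all solutions.
\end{lemma}

\begin{proof}
Steps V1, V2, V4 and the rules~\eqref{eq:sol} give:
\begin{numitem} \label{eq:trunk}
$y_u\in\{x_u,z_u\}$; \ $y_u=+$ if $u$ is first; \ $x_u\le y_{u+1}$ if $u$ is
not last; \ $x_u=-$ if $u$ is last.
\end{numitem}
So $T$ meets each triple. Also $T\subseteq T':=\{u\colon z'_u=+\}$.

Let $u\in T'$. Then $y=+$ at $(u,s)$ in V2, and hence in V3. There $z=-$, so
$x=+$ along row $u$. Therefore $y=+$ at $(u,p_u)$ from this step on. Now
suppose that both ends $v<u$ of an edge lie in $T'$. In the same way, E1 gives
$y=+$ at $(v,t)$, then E2 gives $y=+$ at $(w,t)$, and E3 gives $y=+$ at
$(u,t+1)$. In E4 we get $x=+$ in row $w$ and $z=+$ in column $t+1$, whence
$y=+$ at $(w,t+1)$. This contradicts E5. So $T'$ is independent, and $T=T'$ is
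a transversal.

Conversely, let $T$ be a transversal. Put $\xi_u:=+$ if $u\in T$, and
$\eta_u:=+$ if the element of $T$ in the triple of $u$ exceeds $u$; otherwise
these signs are $-$. On the rows and columns with label $0$, let $x$ and $z$,
respectively, take the constant values in the last column of the table. Let $y$
depend only on the point of the grid:
\begin{gather*}
y(0,s)=\max(\xi_u,\eta_u),\qquad y(0,s+1)=\eta_u,\\
y(u,s)=y(u,p_u)=\xi_u,\qquad y(u,s+1)=+
\end{gather*}
for each vertex $u$, and
$$
y(v,t)=y(w,t)=\xi_v,\qquad y(u,t+1)=\xi_u,\qquad y(u,t)=y(w,t+1)=-
$$
for each edge. This is well defined, since $\eta_u=\max(\xi_{u+1},\eta_{u+1})$
when $u$ is not last. The rule $y\in\{x,z\}$ holds at every node; at $(w,t+1)$
in E4 it holds because $T$ is independent. This proves~(i).

Part~(ii) follows from~\eqref{eq:trunk}, as exactly one of
$z_{u-1},z_u,z_{u+1}$ is $+$. The nodes in~(iii) are: $\nu_u$ for $u$ first or
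last, covered by~\eqref{eq:trunk}; the node $(u,s+1)$ in V3, where $y=+$ by V2;
the node $(u,t)$ in E3, where $y=-$ by E4; and the node $(w,t+1)$ in E4, where
$y=-$ by E5.
\end{proof}

\subsection{The profile of a graph.}
The next proposition collects all that will be used in the sequel.

\begin{prop} \label{pr:graph}
Let $d\ge3$. The profile of the above scheme has $n=d+O(N+m)$. There are a map
$\rho\mapsto T(\rho)$ from its orientations onto the transversals of $\Gamma$,
distinct sets $F_u\in\cD$, and free sets $P_u\supset F_u$ $(u\in[N])$ such
that:
\begin{itemize}
\item[\rm(a)] $\rho(P_u)=+$ if and only if $u\in T(\rho)$;
\item[\rm(b)] the vertices $F_u$ of $G_\rho$ are non-isolated and pairwise
non-adjacent; $F_u$ is a sink if $u\in T(\rho)$, and a source otherwise;
\item[\rm(c)] if $\cR$ is the set of orientations satisfying some family of
conditions, and the transversals $T(\rho)$, $\rho\in\cR$, cover $[N]$, then
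every transversal is among them.
\end{itemize}
\end{prop}

\begin{proof}
By Proposition~\ref{pr:scheme} and Lemma~\ref{lm:sol}(i), each reading of
$\rho$ gives a transversal. Changing one chosen set alters at most one $z_u$,
while all transversals have the same size. So all readings of $\rho$ give the
same transversal $T(\rho)$. Every transversal occurs.

Let $\nu_u=(0,j,k)$. Put $F_u:=J_j\cup K_k\cup H$, and let $P_u$ be a $z$-set
of $\nu_u$. Then $P_u$ is free and~(a) holds.

Consider the packets $\Pac(F_u+e)$. If $e$ is in the second or third block, all
members other than $F_u$ are broken, so they are not in $\cD$. If $e\in I_i$,
then $F_u+e$ is a $z$-set of $(i,j,k)$, and $F_u$ is the last member of its
packet. At step $j$, both the window and the trace of column $k$ are $[0,u]$.
So $\beta=\gamma=-1$ for $i>u$, and then $F_u$ is again the only member in
$\cD$. For $i\in[0,u]$, the set $F_u+e$ is free. By Lemma~\ref{lm:sol}(i),
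applied to all readings, its sign is $\rho(P_u)$ for $i=0$ and for $i=u$.
By~\eqref{eq:wire}, the same holds for all $i\in[0,u]$. Each neighbor of $F_u$
meets the first block, so it is not of the form $F_v$. This proves~(b).

By~\eqref{eq:broken} and~\eqref{eq:triples}, a critical set has the form
$S_\nu$ for a node $\nu$ with both labels $0$. By Lemma~\ref{lm:sol}(iii),
$\nu=\nu_u$ for a middle vertex $u$. Let $\cR$ be as in~(c), and let $u$ be any
middle vertex. Each of $u-1,u,u+1$ lies in $T(\rho)$ for some $\rho\in\cR$. So
by Lemma~\ref{lm:sol}(ii), each $x$-, $y$- and $z$-set of $\nu_u$ takes both
signs on $\cR$. So does each $h$-set: by monotonicity, its sign is $-$ in the
case $(-,+,+)$, and $+$ in the case $(+,+,-)$.

Now take any orientation $\rho_0$. To the conditions defining $\cR$, add
$\rho(P)=\rho_0(P)$ for all $P\in\Pac(S_{\nu_u})$ and all middle $u$. Two old
conditions are satisfied by any member of $\cR$, and two new ones by $\rho_0$.
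An old and a new one can be satisfied together by the previous paragraph.
Lemma~\ref{lm:helly} gives $\rho\in\cR$ satisfying all of them, and
$T(\rho)=T(\rho_0)$ by Lemma~\ref{lm:sol}(ii).
\end{proof}

\section{Homotopy types of intervals} \label{sec:top}

We do not compute the homotopy type of the whole interval from $\cX$ to $\cY$.
Instead, we pass to a minimal subinterval that still carries all transversals.
Let $\cN(\Gamma)$ be the simplicial complex whose vertices are the transversals
of $\Gamma$ and whose faces are the families of transversals that do \emph{not}
cover $[N]$.

\begin{prop} \label{pr:nerve}
Suppose that each vertex of $\Gamma$ lies in a transversal, and that some
vertex lies in exactly one. Then for each $d\ge3$, some $B(n,d)$ has an open
interval homotopy equivalent to $\cN(\Gamma)$.
\end{prop}

\begin{proof}
Take the profile from Proposition~\ref{pr:graph}. Call a pair
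$\cX'\subseteq\cY'$ \emph{rich} if $\cY'-\cX'$ contains all $F_u$, and every
transversal is $T(\rho)$ for an orientation $\rho$ having both $\cX'$ and
$\cY'$ as ideals. The pair $\cX,\cY$ is rich. Fix a rich pair with
$|\cY'-\cX'|$ minimum, and let $\cR'$ be the set of orientations having
$\cX',\cY'$ as ideals. By Lemma~\ref{lm:chains}, $\cX\le\cX'<\cY'\le\cY$. For a
nonempty $\cS\subseteq\cR'$, let $L(\cS)$ be the poset of common ideals of the
members of $\cS$ lying strictly between $\cX'$ and $\cY'$. Its order is
inclusion. We prove two claims.

\begin{numitem} \label{eq:empty}
If the transversals $T(\rho)$, $\rho\in\cS$, cover $[N]$, then $L(\cS)$ is
empty.
\end{numitem}

Suppose that $\cZ\in L(\cS)$. Let $\cR\supseteq\cS$ be the set of orientations
having $\cX',\cZ,\cY'$ as ideals. It is defined by conditions: they prescribe
the sign of each set whose packet is split by one of these three collections.
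By Proposition~\ref{pr:graph}(c), $\cR$ yields all transversals. In particular,
each $P_u$ takes both signs on $\cR$. So $\Pac(P_u)$ either lies in $\cZ$ or is
disjoint from it. Let $U$ be the set of vertices $u$ of the first kind.

For $\rho,\rho'\in\cR$, go from $\cX$ to $\cZ$ by a saturated chain of ideals
of $\rho$, and then to $\cY$ by a saturated chain of ideals of $\rho'$.
Lemma~\ref{lm:chains}(ii) gives an orientation that agrees with $\rho$ on $P_u$
for $u\in U$, and with $\rho'$ on $P_u$ for $u\notin U$. Therefore
$(T\cap U)\cup(T'-U)$ is a transversal for any transversals $T,T'$. The same is
then true with $[N]-U$ in place of $U$.

Let $u_0$ lie in a single transversal $T_0$, and let $U_0$ be that one of $U$,
$[N]-U$ which contains $u_0$. For every $T$, the transversal
$(T_0\cap U_0)\cup(T-U_0)$ contains $u_0$, so it equals $T_0$. Thus all
transversals agree outside $U_0$. But each vertex lies in some transversal and
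is avoided by another (one containing a different vertex of its triple). Hence
$U_0=[N]$. So $\cZ$ contains all $F_u$ or none of them. Then one of the pairs
$\cX',\cZ$ and $\cZ,\cY'$ is rich, contrary to minimality. This
proves~\eqref{eq:empty}.

\begin{numitem} \label{eq:contr}
If some vertex $u$ lies in no $T(\rho)$, $\rho\in\cS$, then $L(\cS)$ is
nonempty and contractible.
\end{numitem}

Indeed, $F_u$ is a source of $G_\rho$ for all $\rho\in\cS$. So
$\cX'+F_u\in L(\cS)$, and adding $F_u$ to a common ideal gives a common ideal.
The collection $\cY'$ contains $F_u$, and $P_u$ takes both signs on $\cR'$;
hence $\Pac(P_u)\subseteq\cY'$. For $\rho\in\cS$, arcs go from $F_u$ to the
other members of this packet, so $\cY'-F_u$ is not an ideal of $\rho$. Thus
$\cZ\mapsto\cZ\cup\{F_u\}$ maps $L(\cS)$ to itself. The relations
$\cZ\subseteq\cZ\cup\{F_u\}\supseteq\cX'+F_u$ now contract $L(\cS)$ to a point,
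since comparable order-preserving maps are homotopic~\cite[Sec.~10]{bj95}.
\smallskip

Any chain of the open interval $(\cX',\cY')$ extends to a saturated chain from
$\cX$ to $\cY$ through $\cX'$ and $\cY'$. So by Lemma~\ref{lm:chains}, the
order complex of $(\cX',\cY')$ is the union of the order complexes of the
posets $L(\{\rho\})$, $\rho\in\cR'$. The intersection of those with
$\rho\in\cS$ is the order complex of $L(\cS)$.

The nerve theorem~\cite[Theorem~10.6]{bj95} says that a complex covered by
finitely many subcomplexes, all of whose nonempty intersections are
contractible, is homotopy equivalent to the nerve of the cover.
By~\eqref{eq:empty} and~\eqref{eq:contr}, it applies here, and $\cS$ is a face
of the nerve exactly when $\{T(\rho)\colon\rho\in\cS\}$ is a face of
$\cN(\Gamma)$. So the nerve is obtained from $\cN(\Gamma)$ by replacing each
vertex with a nonempty simplex, which does not change the homotopy type.
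\end{proof}

\noindent\textbf{Proof of Theorem~\ref{tm:top}} ~Let $\Lambda$ have vertex set
$[q]$. We may assume that it is not a simplex, as a simplex can be replaced by
a path with two edges. Put $\Omega:=[0,q+1]\cup\{*\}$, and consider the
following partitions of $\Omega$ into three nonempty parts:
$$
\begin{array}{lllll}
\Pi_v:&[0,v],&\{*\},&[v+1,q+1]&(0\le v\le q);\\
\Pi'_v:&[0,v-1],&\{v,*\},&[v+1,q+1]&(1\le v\le q);\\
\Pi''_f:&[q]-f,&\{*\},&f\cup\{0,q+1\}&(f\text{ a facet of }\Lambda).
\end{array}
$$
Let $\Gamma$ have one triple of vertices for each partition, the vertices
standing for its parts. Join two vertices if their parts are disjoint. A
transversal is then a choice of one part from each partition such that the
chosen parts meet pairwise. For $\omega\in\Omega$, the parts containing
$\omega$ form a transversal $T_\omega$. These are distinct, since the
partitions $\Pi_v$ separate the points.

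We claim that there are no other transversals. This is clear for a transversal
containing a one-element part, so suppose it has none. Then it takes the upper
interval from $\Pi_0$, the lower interval from $\Pi_q$, and one of the two
intervals from each $\Pi_v$. So for some $v\in[q]$, it takes $[v,q+1]$ from
$\Pi_{v-1}$ and $[0,v]$ from $\Pi_v$. From $\Pi'_v$ it must then take
$\{v,*\}$. A chosen part avoiding $v$ would have to contain $*$, and thus be
$\{v',*\}$ with $v'\ne v$. But such a part misses $[0,v]$ or $[v,q+1]$. Hence
the transversal is $T_v$.

So Proposition~\ref{pr:nerve} applies, and $\cN(\Gamma)$ is the complex of
subsets of $\Omega$ that miss at least one part. Put $W:=\{0,q+1,*\}$. Each
element of $W$ forms a part by itself, and the parts disjoint from $W$ are the
sets $[q]-f$. Thus $A\subseteq\Omega$ is a face if and only if
$W\not\subseteq A$ or $A\cap[q]$ is a face of $\Lambda$. Writing $\Delta_V$ for
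the simplex on $V$, and $\star$ for the join, we get
$$
\cN(\Gamma)=(\partial\Delta_W\star\Delta_{[q]})\cup(\Delta_W\star\Lambda).
$$
Both terms are cones, and their intersection is
$\partial\Delta_W\star\Lambda\cong\Sigma^2\Lambda$. Hence $\cN(\Gamma)$ is
homotopy equivalent to $\Sigma^3\Lambda$. \hfill$\qed$

\section{Comparability, extendability and dimension} \label{sec:appl}

We use the usual passage from formulas to graphs~\cite{karp}. Take a Boolean
formula in conjunctive normal form with three literals in each clause, padding
shorter clauses by repetition. Its graph has a triple of vertices for each
clause, one vertex for each literal. Two vertices are joined if they lie in one
triple or their literals are complementary. The formula is satisfiable if and
only if this graph has a transversal.
\medskip

\noindent\textbf{Proof of Theorem~\ref{tm:NP}} ~For fixed $d$, both problems
are in NP. A certificate for~(i) is a saturated chain. A certificate for~(ii)
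is a $d$-separated collection that contains the given one and has the maximum
size, which is $\binom n0+\cdots+\binom n{d+1}$.

Given a formula, construct $\cX\subseteq\cY$ from its graph; this takes
polynomial time. By Lemma~\ref{lm:chains} and Proposition~\ref{pr:graph}, we
have $\cX\le\cY$ exactly when the formula is satisfiable. This proves~(i).

For~(ii), let $M,M'$ be the membranes in $Z(n,d+1)$ with inversion sets
$\cX,\cY$. Their spectra can be listed in polynomial time. Indeed, a membrane
has one $d$-dimensional cube of each type $K\in\binom{[n]}d$. Whether an
element $e\notin K$ belongs to the vertices of this cube is determined by the
position of $e$ in $K+e$ and by whether $K+e$ is an inversion
\cite[Proposition~6.3]{DKK}.

Since $\Inv(M)\subseteq\Inv(M')$, the collection $\Spec(M)\cup\Spec(M')$ is
$d$-separated by \cite[Theorem~6.4]{DKK}. A cubillage that contains all
vertices of a cube has this cube as a face \cite[(2.5)]{DKK}. So this
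collection is $(n,d+1)$-extendable if and only if some cubillage contains both
$M$ and $M'$. By~\eqref{eq:membr}, the latter means that $\cX\le\cY$.
\hfill$\qed$
\medskip

\noindent\textbf{Proof of Theorem~\ref{tm:dim}} ~Recall that the dimension of a
poset is the least number of linear orders whose intersection is the given
order. For $q\ge2$, take the formula with clauses $g_0$, $\bar g_q$ and
$$
\bar g_{i-1}\vee a_i\vee g_i,\qquad \bar g_{i-1}\vee b_i\vee g_i,\qquad
b_i\vee\bar b_i\qquad(i\in[q]).
$$
Its graph has $O(q)$ vertices and edges, so its profile has $n=d+O(q)$. Let
$u_i$ be the vertex with literal $a_i$, and let $v_i$ be a vertex with literal
$\bar b_i$. For $A,A'\subseteq[q]$, we claim that
\begin{numitem} \label{eq:AA}
a transversal avoiding all $u_i$ with $i\in A$ and containing all $v_i$ with
$i\notin A'$ exists if and only if $A'\not\subseteq A$.
\end{numitem}
Indeed, such a transversal exists exactly when the formula can be satisfied
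with $a_i$ false for $i\in A$ and $b_i$ false for $i\notin A'$. The sequence
$g_0,\ldots,g_q$ must pass from true to false at some $i$, and the clauses
allow this exactly when both $a_i$ and $b_i$ are true.

Let $A,A'$ range over the $\lfloor q/2\rfloor$-element subsets of $[q]$, and
put
$$
\cX_A:=\cX\cup\{F_{u_i}\colon i\in A\},\qquad
\cY_{A'}:=\cY-\{F_{v_i}\colon i\notin A'\}.
$$
Then $\cX_A\subseteq\cY_{A'}$. By Proposition~\ref{pr:graph}(b)
and~\eqref{eq:AA}, they are ideals of a common orientation if and only if
$A\ne A'$. In this case $\cX\le\cX_A\le\cY_{A'}\le\cY$. In particular,
$\cX\le\cX_A$ and $\cY_A\le\cY$ for all $A$. So $\cX_A\not\le\cY_A$, by
Lemma~\ref{lm:chains}(ii).

Therefore, in any family of linear orders whose intersection is the order of
$B(n,d)$, for each $A$ some member puts $\cY_A$ before $\cX_A$. One linear
order cannot do this for two sets $A\ne A'$, as it would give
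$\cY_A<\cX_A\le\cY_{A'}<\cX_{A'}\le\cY_A$. Hence
$\dim B(n,d)\ge\binom q{\lfloor q/2\rfloor}$. Finally, $B(n,d)$ is a lower
interval of $B(n+1,d)$, so the bound persists for all larger $n$. \hfill$\qed$
\medskip

Our method needs three suspensions and produces large values of $n$. This
leaves two questions open.
\begin{description}
\item[$(Q1)$] Is every finite simplicial complex itself homotopy equivalent to
an open interval of a higher Bruhat order?
\item[$(Q2)$] What is the least corank $n-d$ in which Reiner's conjecture
fails? In particular, does it hold for $n-d=4$, where the order is still plain
inclusion~\cite{zieg}?
\end{description}

\end{document}
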